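\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{note}[definition]{Note}
\newtheorem{assumption}[definition]{Assumption}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\At}{\widetilde{A}^*}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newenvironment{pf}[1][Proof]{\noindent{\it #1:} }{\hfill $\Box$\par\medskip}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\begin{document}

\title{\bf Mixed tridiagonal pairs and the $q$-tetrahedron algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an algebraically closed field $\K$ and a nonzero $q\in\K$ that is not a root of unity. Consider a tridiagonal pair $A,A^*$ on a $\K$-vector space $V$ whose eigenvalues, in standard order, are $q^{2i-d}$ and $q^{2i-d}+cq^{d-2i}$ $(0\le i\le d)$, with $c\neq 0$. Funk-Neubauer attached a polynomial $P$ to such a pair and obtained the following result about the $q$-tetrahedron algebra $\boxtimes_q$.\\
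{\bf Theorem} The space $V$ can be made into a $\boxtimes_q$-module with $x_{01}=A$ and $x_{30}+cx_{23}=A^*$ if and only if $P(q^{2d-2}(q-q^{-1})^{-2})\neq 0$. In that case the module structure is unique, irreducible, and of type $1$.\\
We prove this theorem by elementary linear algebra. The only results we quote are the two that are needed to define $P$. The value of $P$ comes from a map that lowers two split decompositions at once, and the module is built directly from four flags.\\ \\
{\bf AMS classification code:} Primary: 17B37; Secondary: 15A21\\ \\
{\bf Keywords:} tridiagonal pair, $q$-tetrahedron algebra, split decomposition, opposite flags
\end{abstract}

\section{Tridiagonal pairs}

\noindent
In this paper $\K$ is an algebraically closed field of any characteristic, and $V$ is a nonzero finite dimensional vector space over $\K$. A {\it map} is a linear transformation $V\to V$, and we identify a scalar with the corresponding multiple of the identity map. A {\it decomposition} of $V$ is a sequence $\{D_i\}_{i=0}^d$ of nonzero subspaces with direct sum $V$. We always put $D_{-1}=D_{d+1}=0$.

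\begin{definition}
\label{def:tdp}
\rm
\cite[Definition 1.1]{ITT}
Two maps $A,A^*$ form a {\it tridiagonal pair} on $V$ if the following hold.
\begin{enumerate}
\item Both maps are diagonalizable.
\item The eigenspaces of $A$ can be listed as $\{V_i\}_{i=0}^d$ so that $A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$.
\item The eigenspaces of $A^*$ can be listed as $\{V^*_i\}_{i=0}^{\delta}$ so that $AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$ for all $i$.
\item The only subspaces invariant under both maps are $0$ and $V$.
\end{enumerate}
\end{definition}

\noindent
Orderings as in (ii), (iii) are called {\it standard}, and the reverse of a standard ordering is again standard. One always has $d=\delta$ \cite[Lemma 4.5]{ITT}. Tridiagonal pairs come from the theory of association schemes \cite{ITT}; see \cite{ITaug,INT} for their classification, which we do not use.

\section{The $q$-tetrahedron algebra}

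\noindent
Fix a nonzero $q\in\K$ that is not a root of unity. Put $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $[n]!=[1][2]\cdots[n]$, with $[0]!=1$. For elements $X,Y$ of a $\K$-algebra write
\begin{gather*}
[X,Y]=XY-YX,\qquad\qquad [X,Y]_q=qXY-q^{-1}YX,\\
S(X,Y)=X^3Y-[3]X^2YX+[3]XYX^2-YX^3 .
\end{gather*}
The notation $X\to Y$ means that $[X,Y]_q=q-q^{-1}$.

\begin{definition}
\label{def:qtet}
\rm
\cite[Definition 6.1]{ITtet}, \cite[Definition 2.1]{FN}
The {\it $q$-tetrahedron algebra} $\boxtimes_q$ is the unital associative $\K$-algebra generated by symbols $x_{ij}$, where $i,j\in\Z_4=\Z/4\Z$ and $j-i\in\{1,2\}$, subject to
\begin{enumerate}
\item $x_{ij}x_{ji}=1$ if $j-i=2$;
\item $x_{ij}\to x_{hi}$ if $(i-h,j-i)\in\{(1,1),(1,2),(2,1)\}$;
\item $S(x_{hi},x_{jk})=0$ if $i-h=j-i=k-j=1$.
\end{enumerate}
\end{definition}

\begin{note}
\rm
We follow the convention of \cite{FN}. That of \cite{ITtet} is obtained by replacing $q$ with $q^{-1}$.
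\end{note}

\noindent
A finite dimensional irreducible $\boxtimes_q$-module has {\it type $1$} if, for some $d\geq 0$, every $x_{ij}$ is diagonalizable on it with eigenvalues $q^{2n-d}$ $(0\le n\le d)$. Ito and Terwilliger showed that these modules correspond, through the actions of $x_{01}$ and $x_{23}$, to the tridiagonal pairs in which both maps have this sequence as a standard ordering of their eigenvalues \cite[Theorems 10.3, 10.4]{ITtet}. Such pairs are called {\it $q$-geometric}. Funk-Neubauer \cite{FN} treated the {\it $q$-mixed} pairs, which we describe next.

\section{Assumptions and the split decomposition}

\noindent
We quote two results. Both are needed in order to state the main theorem.

\begin{lemma}
\label{lem:split}
{\rm \cite[Theorem 4.6]{ITT}}
Take any tridiagonal pair $A,A^*$ on $V$, with standard orderings $\{V_i\}_{i=0}^d$, $\{V^*_i\}_{i=0}^d$ and corresponding eigenvalues $\theta_i,\theta^*_i$. Then the spaces $U_i=(V^*_0+\cdots+V^*_i)\cap(V_i+\cdots+V_d)$ form a decomposition of $V$, called the {\rm split decomposition}, and for $0\le i\le d$,
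\begin{align}
(A^*-\theta^*_i)U_i&\subseteq U_{i-1}, & (A-\theta_i)U_i&\subseteq U_{i+1},\label{eq:U1}\\
U_0+\cdots+U_i&=V^*_0+\cdots+V^*_i, & U_i+\cdots+U_d&=V_i+\cdots+V_d.\label{eq:U2}
\end{align}
\end{lemma}

\begin{lemma}
\label{lem:sharp}
{\rm \cite[Theorem 1.3]{NT}}
In Lemma \ref{lem:split}, each of $V_0$, $V_d$ and $U_0=V^*_0$ has dimension $1$.
\end{lemma}

\begin{assumption}
\label{assum}
\rm
From now on $A,A^*$ is a fixed tridiagonal pair on $V$, and $V_i,V^*_i,U_i,\theta_i,\theta^*_i$ are as in Lemma \ref{lem:split}. We suppose that, for some nonzero $c\in\K$,
\[
\theta_i=q^{2i-d},\qquad\qquad \theta^*_i=\theta_i+c\,\theta_i^{-1}\qquad\qquad(0\le i\le d).
\]
Note that $\theta_i^{-1}=\theta_{d-i}$.
\end{assumption}

\begin{definition}
\label{def:RL}
\rm
The {\it raising map} $R$ and the {\it lowering map} $L$ are the maps that act on $U_i$ as $A-\theta_i$ and $A^*-\theta^*_i$ respectively $(0\le i\le d)$. By (\ref{eq:U1}) and Lemma \ref{lem:sharp}, $L^iR^i$ acts on $U_0$ as a scalar, which we call $\zeta_i$.
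\end{definition}

\section{The main theorem}

\begin{definition}
\label{def:P}
\rm
With reference to Definition \ref{def:RL}, put
\[
P(\lambda)=\sum_{i=0}^d\frac{q^{i(1-i)}\,\zeta_i\,\lambda^i}{[i]!^{\,2}},\qquad\qquad \xi=q^{2d-2}(q-q^{-1})^{-2}.
\]
\end{definition}

\begin{theorem}
\label{thm:main}
{\rm (Funk-Neubauer \cite[Theorem 5.4]{FN})}
Under Assumption \ref{assum}, conditions {\rm (i)} and {\rm (ii)} are equivalent.
\begin{enumerate}
\item $V$ has a $\boxtimes_q$-module structure in which $A$ is the action of $x_{01}$ and $A^*$ is the action of $x_{30}+cx_{23}$.
\item $P(\xi)\neq 0$.
\end{enumerate}
When they hold, there is only one such structure, and it is irreducible of type $1$.
\end{theorem}

\section{An outline of the proof of Theorem \ref{thm:main}}

\noindent
We keep the starting point of \cite{FN}. The two split decompositions give maps $K$ and $B$, and one studies the pair formed by $A$ and $\At=c^{-1}(A^*-B)$. Section 6 collects some facts about flags, and Sections 7 and 8 give the basic properties of these maps. The remaining three steps differ from \cite{FN}.

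\medskip
\noindent
In Section 9 we find the meaning of $P(\xi)$. The map $M=A^*-B-cK^{-1}$ already occurs in \cite[Sections 11--13]{FN}, where $M^dR^d$ is expanded by $q$-binomial identities. We observe that $M$ lowers {\it both} split decompositions, and this makes the expansion unnecessary. Maps with this double lowering property were studied by Bockting-Conrad \cite{BC}. The short sum that remains is of the kind used by Nomura and Terwilliger \cite{NTsharp} to express traces in terms of the $\zeta_i$, and by Karan \cite{Karan} in a related perturbation problem for $q$-geometric pairs.

\medskip
\noindent
In Section 10 we show that $A,\At$ act irreducibly if $P(\xi)\neq0$. The proof of \cite[Lemma 17.1]{FN} uses the fact that if $N$ is invariant under $A,\At$ then so is $N\cap B^{-1}N$. We add the dual fact about $N+BN$. This replaces \cite[Sections 14--16]{FN}, including the auxiliary algebra $A_q(\alpha)$ and its spanning set. The resulting two-sided argument follows the pattern of Norton's irreducibility test \cite{Parker}.

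\medskip
\noindent
In Section 11 we construct the module and prove the converse and uniqueness. The description of a $\boxtimes_q$-module by four flags is due to Ito and Terwilliger \cite{ITtet}; see \cite{Ter} for three flags and $U_q(\mathfrak{sl}_2)$. Their correspondence is quoted in \cite{FN}. We do not need it, since all the relations follow quickly from Lemmas \ref{lem:serre} and \ref{lem:rotate}.

\section{Some linear algebra}

\noindent
A {\it flag} $\cF$ is a chain of subspaces $0\subsetneq\cF_0\subsetneq\cdots\subsetneq\cF_d=V$. We put $\cF_{-1}=0$ and $\cF_{d+1}=V$. A map $X$ is {\it Hessenberg on} $\cF$ if $X\cF_n\subseteq\cF_{n+1}$ for $0\le n\le d$.

\begin{lemma}
\label{lem:triang}
Let $\cF$ be a flag, let $\sigma_0,\ldots,\sigma_d$ be distinct scalars, and suppose $(X-\sigma_n)\cF_n\subseteq\cF_{n-1}$ for $0\le n\le d$. Then $X$ is diagonalizable with eigenvalues $\sigma_0,\ldots,\sigma_d$, and $\cF_n$ is the sum of the eigenspaces for $\sigma_0,\ldots,\sigma_n$.
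\end{lemma}

\begin{pf}
The product $(X-\sigma_0)\cdots(X-\sigma_n)$ is zero on $\cF_n$ and invertible on $V/\cF_n$, so its kernel is $\cF_n$.
\end{pf}

\begin{definition}
\label{def:adm}
\rm
A map $X$ is {\it admissible} if it is diagonalizable and its eigenvalues are exactly $\theta_0,\ldots,\theta_d$. We then write $X_n$ for its $\theta_n$-eigenspace, and define its {\it lower flag} $X^-$ and {\it upper flag} $X^+$ by
\[
X^-_n=X_0+\cdots+X_n,\qquad\qquad X^+_n=X_{d-n}+\cdots+X_d .
\]
Two flags $\cF,\cG$ are {\it opposite} if $\cF=X^-$ and $\cG=X^+$ for some admissible $X$. This $X$ is unique because $X_n=\cF_n\cap\cG_{d-n}$, and we denote it by $\langle\cF,\cG\rangle$. Since $\theta_n^{-1}=\theta_{d-n}$, being opposite is a symmetric relation and $\langle\cG,\cF\rangle=\langle\cF,\cG\rangle^{-1}$.
\end{definition}

\noindent
A map $Y$ is Hessenberg on both $X^-$ and $X^+$ if and only if $YX_n\subseteq X_{n-1}+X_n+X_{n+1}$ for all $n$. The next two lemmas are forms of \cite[Lemmas 11.1--11.4]{ITtet}; we include their proofs.

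\begin{lemma}
\label{lem:serre}
Let $X$ be admissible. Then $S(X,Y)=0$ if and only if $Y$ is Hessenberg on both $X^-$ and $X^+$.
\end{lemma}

\begin{pf}
For any diagonalizable $X$, let $E_\sigma$ be the projection onto its $\sigma$-eigenspace along the other eigenspaces. Then
\begin{equation}
\label{eq:block}
E_\sigma S(X,Y)E_\tau=(\sigma-\tau)(\sigma-q^2\tau)(\sigma-q^{-2}\tau)\,E_\sigma YE_\tau .
\end{equation}
For $\sigma=\theta_m$ and $\tau=\theta_n$, the scalar factor is zero exactly when $|m-n|\le1$.
\end{pf}

\begin{lemma}
\label{lem:weyl}
The following hold for maps $X,Y$.
\begin{enumerate}
\item For admissible $X$, we have $X\to Y$ if and only if $(Y-\theta_n^{-1})X_n\subseteq X_{n-1}$ for all $n$.
\item For admissible $Y$, we have $X\to Y$ if and only if $(X-\theta_n^{-1})Y_n\subseteq Y_{n+1}$ for all $n$.
\item If $X\to Y$ and one of $X,Y$ is admissible, then both are, and $X^-=Y^+$.
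\end{enumerate}
\end{lemma}

\begin{pf}
The map $[X,Y]_q-(q-q^{-1})$ acts as $q(X-q^{-2}\theta_n)(Y-\theta_n^{-1})$ on the $\theta_n$-eigenspace of $X$, and as $-q^{-1}(Y-q^2\theta_n)(X-\theta_n^{-1})$ on that of $Y$. This gives (i) and (ii). Now let $X\to Y$. If $X$ is admissible then $(Y-\theta_{d-n})X^-_n\subseteq X^-_{n-1}$ by (i). If $Y$ is admissible then $(X-\theta_n)Y^+_n\subseteq Y^+_{n-1}$ by (ii). In either case (iii) follows from Lemma \ref{lem:triang}.
\end{pf}

\begin{lemma}
\label{lem:rotate}
For mutually opposite flags $\cF,\cG,\cH$ the following are equivalent:
\begin{enumerate}
\item $\langle\cF,\cG\rangle$ is Hessenberg on $\cH$;
\item $\langle\cG,\cH\rangle\to\langle\cF,\cG\rangle$;
\item $\langle\cG,\cH\rangle$ is Hessenberg on $\cF$.
\end{enumerate}
Call the triple $(\cF,\cG,\cH)$ {\rm oriented} when these hold. Then every cyclic rotation of an oriented triple is oriented.
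\end{lemma}

\begin{pf}
Put $X=\langle\cG,\cH\rangle$ and $Y=\langle\cF,\cG\rangle$. From $X^-=Y^+$ we get
\[
(Y-\theta_n^{-1})X_n\subseteq X_0+\cdots+X_{n-1},\qquad (X-\theta_n^{-1})Y_n\subseteq Y_{n+1}+\cdots+Y_d .
\]
Condition (i) says that $YX_n\subseteq X_{n-1}+\cdots+X_d$ for all $n$. By the first inclusion this means $(Y-\theta_n^{-1})X_n\subseteq X_{n-1}$ for all $n$. Condition (iii) says that $XY_n\subseteq Y_0+\cdots+Y_{n+1}$ for all $n$. By the second inclusion this means $(X-\theta_n^{-1})Y_n\subseteq Y_{n+1}$ for all $n$. So each is equivalent to (ii), by Lemma \ref{lem:weyl}. Finally, (iii) is condition (i) for the triple $(\cG,\cH,\cF)$.
\end{pf}

\section{The linear transformations $K$, $B$ and $\At$}

\noindent
The map $A$ is admissible. Define three flags by
\[
\cF^0=A^-,\qquad\quad \cF^1=A^+,\qquad\quad \cF^3_n=V^*_0+\cdots+V^*_n .
\]
Let $\{W_i\}_{i=0}^d$ be the split decomposition for the orderings $\{V_{d-i}\}_{i=0}^d$ and $\{V^*_i\}_{i=0}^d$. By Lemma \ref{lem:split},
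\begin{equation}
\label{eq:W}
(A^*-\theta^*_i)W_i\subseteq W_{i-1},\quad W_0+\cdots+W_i=\cF^3_i,\quad W_{d-i}+\cdots+W_d=\cF^0_i .
\end{equation}
In particular $W_0=U_0$ and $W_d=V_0$. Also $U_d=V_d$ by (\ref{eq:U2}).

\begin{definition}
\label{def:KB}
\rm
Let $K$ and $B$ be the maps that act as $\theta_i$ on $U_i$ and on $W_i$ respectively $(0\le i\le d)$. Thus $K=\langle\cF^3,\cF^1\rangle$ and $B=\langle\cF^3,\cF^0\rangle$. Put $\At=c^{-1}(A^*-B)$.
\end{definition}

\begin{lemma}
\label{lem:arrows}
With reference to Definition \ref{def:KB},
\[
A\to B,\qquad\quad B\to K^{-1},\qquad\quad B\to\At ,
\]
and $B$ is Hessenberg on $\cF^1$. The map $\At$ is admissible with upper flag $\cF^3$.
\end{lemma}

\begin{pf}
The flags $\cF^0,\cF^1,\cF^3$ are mutually opposite, and $A=\langle\cF^0,\cF^1\rangle$ is Hessenberg on $\cF^3$ by Definition \ref{def:tdp}(iii). So $(\cF^0,\cF^1,\cF^3)$ is oriented. Its rotation $(\cF^1,\cF^3,\cF^0)$ gives $B\to K^{-1}$. Its rotation $(\cF^3,\cF^0,\cF^1)$ gives $A\to B$ and shows that $B$ is Hessenberg on $\cF^1$. On $W_i$ we have $\At-\theta_i^{-1}=c^{-1}(A^*-\theta^*_i)$, so $B\to\At$ by (\ref{eq:W}) and Lemma \ref{lem:weyl}(i). The last assertion follows from Lemma \ref{lem:weyl}(iii).
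\end{pf}

\noindent
Let $\cF^2$ be the lower flag of $\At$, so that $\At=\langle\cF^2,\cF^3\rangle$.

\section{The linear transformations $A,\At$ act tridiagonally}

\noindent
The content of the next lemma is that of \cite[Section 10]{FN}. We give the calculation in full.

\begin{lemma}
\label{lem:trid}
The map $\At$ is Hessenberg on $\cF^0$ and $\cF^1$, and the map $A$ is Hessenberg on $\cF^2$ and $\cF^3$.
\end{lemma}

\begin{pf}
Both $A^*$ and $B$ are Hessenberg on $\cF^0$ and $\cF^1$, which gives the first assertion. For the second, abbreviate $Y=\At$. By Lemma \ref{lem:serre} it is enough to show $S(Y,A)=0$.

We first check the tridiagonal relation of \cite[Theorem 10.1]{ITT}, which here reads
\begin{equation}
\label{eq:td}
S(A^*,A)+c(q^2-q^{-2})^2[A^*,A]=0 .
\end{equation}
Take blocks with respect to the eigenspaces of $A^*$. By (\ref{eq:block}), the $(m,n)$-block of the left side is the $(m,n)$-block of $A$ multiplied by
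\[
(\theta^*_m-\theta^*_n)\bigl\{(\theta^*_m-q^2\theta^*_n)(\theta^*_m-q^{-2}\theta^*_n)+c(q^2-q^{-2})^2\bigr\}.
\]
The block of $A$ is zero if $|m-n|>1$. The expression in braces is symmetric in $m,n$. It is zero for $m=n+1$, when the two factors in it are $-c(q^2-q^{-2})\theta_n^{-1}$ and $(q^2-q^{-2})\theta_n$. This proves (\ref{eq:td}).

Now put $\Gamma=A-Y$, $C=[A,Y]_q$, $D=[Y,C]$ and $\mu=(q-q^{-1})(q^2-q^{-2})$. Since $A\to B\to Y$,
\begin{align*}
[B,AY]&=(BA-q^2AB)Y+A(q^2BY-YB)=q(q-q^{-1})\Gamma,\\
[B,YA]&=(BY-q^{-2}YB)A+Y(q^{-2}BA-AB)=q^{-1}(q-q^{-1})\Gamma .
\end{align*}
Hence $[B,C]=\mu\Gamma$. Applying the derivation $[\,\cdot\,,C]$ to $[B,Y]_q=q-q^{-1}$ then gives $[B,D]_q=-\mu[\Gamma,Y]_q$. For every $X$ we have $-S(X,A)=[X,[X,[A,X]_q]]_q$. For $X=A^*=B+cY$ the innermost bracket is $q-q^{-1}+cC$, so
\begin{align*}
-S(A^*,A)&=[B+cY,\;c\mu\Gamma+c^2D]_q\\
&=c\mu[B,\Gamma]_q+c^2\mu\bigl([Y,\Gamma]_q-[\Gamma,Y]_q\bigr)-c^3S(Y,A).
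\end{align*}
Here $[B,\Gamma]_q=[B,A]_q-[A,B]_q=(q+q^{-1})[B,A]$, and $[Y,\Gamma]_q-[\Gamma,Y]_q=(q+q^{-1})[Y,A]$. Therefore
\[
-S(A^*,A)=c(q^2-q^{-2})^2[A^*,A]-c^3S(Y,A),
\]
and $S(Y,A)=0$ by (\ref{eq:td}).
\end{pf}

\section{How $\At$ and $P$ are related}

\begin{lemma}
\label{lem:M}
The map $M=A^*-B-cK^{-1}$ satisfies $MU_i\subseteq U_{i-1}$ and $MW_i\subseteq W_{i-1}$ for $0\le i\le d$.
\end{lemma}

\begin{pf}
Parts (ii) and (i) of Lemma \ref{lem:weyl}, applied to $B\to K^{-1}$, give $(B-\theta_i)U_i\subseteq U_{i-1}$ and $(K^{-1}-\theta_i^{-1})W_i\subseteq W_{i-1}$. The map $M$ acts on $U_i$ as $(A^*-\theta^*_i)-(B-\theta_i)$, and on $W_i$ as $(A^*-\theta^*_i)-c(K^{-1}-\theta_i^{-1})$. Now use (\ref{eq:U1}) and (\ref{eq:W}).
\end{pf}

\begin{lemma}
\label{lem:P}
Put $T=(\At-\theta_0)(\At-\theta_1)\cdots(\At-\theta_{d-1})$. Then $TV_d\subseteq W_0$, and $TV_d\neq0$ if and only if $P(\xi)\neq0$.
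\end{lemma}

\begin{pf}
On $U_i$ we have $M=c(\At-\theta_{d-i})$. So by Lemma \ref{lem:M}, $c^dT$ agrees with $M^d$ on $U_d=V_d$, and $TV_d\subseteq U_0=W_0$. The map $M^d$ vanishes on $\cF^3_{d-1}$, and each of $U_d=V_d$ and $W_d=V_0$ is a complement of $\cF^3_{d-1}$. Hence $TV_d\neq0$ if and only if $M^dV_0\neq0$.

Put $\tau_i=\prod_{j=1}^i(\theta_0-\theta_j)$. Since $(\theta_0-\theta_j)^2=q^{2j-2d}(q-q^{-1})^2[j]^2$, Definition \ref{def:P} gives
\[
P(\xi)=\sum_{i=0}^d\zeta_i/\tau_i^2 .
\]
Choose a nonzero $u\in U_0$ and put $w=\sum_{i=0}^dR^iu/\tau_i$, which is nonzero because $R^iu\in U_i$. We have $(A-\theta_0)R^iu=R^{i+1}u-(\theta_0-\theta_i)R^iu$ and $R^{d+1}u=0$, so the sum for $(A-\theta_0)w$ telescopes to zero. Thus $w$ spans $V_0=W_d$, by Lemma \ref{lem:sharp}.

Consider the map
\[
Z=A^*-cK^{-1}=B+M=K+L ,
\]
and let $Q=(Z-\theta_1)\cdots(Z-\theta_d)$. On $W_j$ the map $Z-\theta_j$ acts as $M$, so $Qw=M^dw$ by Lemma \ref{lem:M}. On $U_j$ it acts as $L$, and $Zu=\theta_0u$, so
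\[
QR^iu=(Z-\theta_{i+1})\cdots(Z-\theta_d)L^iR^iu=(\tau_d/\tau_i)\,\zeta_i\,u .
\]
Dividing by $\tau_i$ and summing over $i$ gives $M^dw=\tau_dP(\xi)u$. Since $\tau_d\neq0$, we conclude that $M^dV_0\neq0$ if and only if $P(\xi)\neq0$.
\end{pf}

\section{$A,\At$ is a tridiagonal pair}

\begin{lemma}
\label{lem:irred}
Suppose $P(\xi)\neq0$. Then $A,\At$ is a tridiagonal pair on $V$, and for both maps the ordering of the eigenspaces by $\theta_0,\ldots,\theta_d$ is standard.
\end{lemma}

\begin{pf}
By Lemmas \ref{lem:arrows} and \ref{lem:trid}, only Definition \ref{def:tdp}(iv) remains. Call a subspace {\it stable} if it is invariant under $A$ and $\At$. A stable subspace that is $B$-invariant is also invariant under $A^*=B+c\At$, so it is $0$ or $V$. For $X=A$ and for $X=\At$, Lemma \ref{lem:arrows} gives $XB=\alpha BX+\beta$ with scalars $\alpha\neq0$ and $\beta$. It follows that if $N$ is stable, then so are $N+BN$ and $N\cap B^{-1}N$.

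Let $N'$ be the largest stable subspace of $\cF^0_{d-1}=V_0+\cdots+V_{d-1}$. As $\cF^0_{d-1}$ is $B$-invariant, maximality gives $N'+BN'=N'$. So $N'$ is $B$-invariant and proper, whence $N'=0$.

Let $N''$ be the smallest stable subspace containing $W_0$. As $W_0$ is $B$-invariant, minimality gives $N''\cap B^{-1}N''=N''$. So $N''$ is $B$-invariant and nonzero, whence $N''=V$.

Now let $N$ be any nonzero stable subspace. Being $A$-invariant, it is the sum of the spaces $N\cap V_i$. Since $N'=0$ we must have $N\cap V_d\neq0$, so $V_d\subseteq N$ by Lemma \ref{lem:sharp}. By Lemma \ref{lem:P} and $\dim W_0=1$, we get $W_0=TV_d\subseteq N$. Hence $N\supseteq N''=V$.
\end{pf}

\section{The proof of Theorem \ref{thm:main}}

\begin{pf}[Proof of Theorem \ref{thm:main}]
(ii) $\Rightarrow$ (i) By Lemma \ref{lem:irred} we may apply (\ref{eq:U2}) to the pair $A,\At$, with either standard ordering for each map. This shows that each of $\cF^0,\cF^1$ is opposite to each of $\cF^2,\cF^3$. So all four flags are mutually opposite, and we can set
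\begin{equation}
\label{eq:action}
x_{ij}=\langle\cF^i,\cF^j\rangle\qquad\qquad(i,j\in\Z_4,\ \ j-i\in\{1,2\}).
\end{equation}
Then $x_{01}=A$ and $x_{30}+cx_{23}=B+c\At=A^*$. We verify the relations of Definition \ref{def:qtet}. Relation (i) holds by Definition \ref{def:adm}. By Lemma \ref{lem:trid}, the triple $(\cF^h,\cF^i,\cF^j)$ is oriented when $(h,i,j)$ is one of
\[
(0,1,2),\qquad(0,1,3),\qquad(2,3,0),\qquad(2,3,1).
\]
The twelve cyclic rotations of these are exactly the triples occurring in relation (ii), so that relation holds by Lemma \ref{lem:rotate}. If $h,i,j,k$ are as in relation (iii), then $(j,k,h)$ and $(j,k,i)$ are among the twelve. Thus $x_{jk}$ is Hessenberg on both flags of $x_{hi}$, and $S(x_{hi},x_{jk})=0$ by Lemma \ref{lem:serre}.

\medskip
\noindent
(i) $\Rightarrow$ (ii) Take any module structure as in (i), and identify each generator with its action. For $i\in\Z_4$ we have
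\[
x_{i,i+1}\to x_{i-1,i},\qquad x_{i,i+2}\to x_{i-1,i},\qquad x_{i+2,i+3}\to x_{i,i+2}.
\]
Since $x_{01}=A$ is admissible, Lemma \ref{lem:weyl}(iii) shows that all eight generators are admissible. Let $\cG^i$ be the lower flag of $x_{i,i+1}$. The same lemma shows that $x_{ij}=\langle\cG^i,\cG^j\rangle$ for every generator.

We claim that $\cG^i=\cF^i$ for all $i$. For $i=0,1$ this holds because $x_{01}=A$. The flag $\cG^3$ is the lower flag of $x_{30}$ and the upper flag of $x_{23}$. So $x_{30}-\theta_n$ and $x_{23}-\theta_n^{-1}$ both send $\cG^3_n$ into $\cG^3_{n-1}$, and therefore so does $A^*-\theta^*_n$. The $\theta^*_n$ are distinct, so $\cG^3=\cF^3$ by Lemma \ref{lem:triang}. Hence $x_{30}=B$, which forces $x_{23}=\At$ and $\cG^2=\cF^2$. The claim is proved, and the action is given by (\ref{eq:action}).

In particular $\cF^1$ and $\cF^2$ are opposite, so $V_d=\cF^1_0$ meets $\cF^2_{d-1}$ trivially. But $\cF^2_{d-1}$ is the kernel of the map $T$ in Lemma \ref{lem:P}. So $TV_d\neq0$, and $P(\xi)\neq0$.

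\medskip
\noindent
We have just seen that any structure as in (i) is given by (\ref{eq:action}), so it is unique. It is irreducible because a submodule is invariant under $A$ and $A^*$. It has type $1$ because every generator is admissible.
\end{pf}

\begin{thebibliography}{99}

\bibitem{BC}
S. Bockting-Conrad, {\it Two commuting operators associated with a tridiagonal pair}, Linear Algebra Appl. {\bf 437} (2012); arXiv:1110.3434.

\bibitem{FN}
D. Funk-Neubauer, {\it Tridiagonal pairs and the $q$-tetrahedron algebra}, Linear Algebra Appl. {\bf 431} (2009); arXiv:0806.0901. Numbering refers to the arXiv version.

\bibitem{INT}
T. Ito, K. Nomura, and P. Terwilliger, {\it A classification of sharp tridiagonal pairs}, Linear Algebra Appl. {\bf 435} (2011); arXiv:1001.1812.

\bibitem{ITT}
T. Ito, K. Tanabe, and P. Terwilliger, {\it Some algebra related to $P$- and $Q$-polynomial association schemes}, in: Codes and Association Schemes, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. {\bf 56}, Amer. Math. Soc., 2001, 167--192.

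\bibitem{ITtet}
T. Ito and P. Terwilliger, {\it The $q$-tetrahedron algebra and its finite dimensional irreducible modules}, Comm. Algebra {\bf 35} (2007); arXiv:math/0602199.

\bibitem{ITaug}
T. Ito and P. Terwilliger, {\it The augmented tridiagonal algebra}, Kyushu J. Math. {\bf 64} (2010); arXiv:0904.2889.

\bibitem{Karan}
A. Karan, {\it Tridiagonal pairs of $q$-Serre type and their linear perturbations}, arXiv:2107.01430.

\bibitem{NTsharp}
K. Nomura and P. Terwilliger, {\it Sharp tridiagonal pairs}, Linear Algebra Appl. {\bf 429} (2008).

\bibitem{NT}
K. Nomura and P. Terwilliger, {\it The structure of a tridiagonal pair}, Linear Algebra Appl. {\bf 429} (2008); arXiv:0802.1096.

\bibitem{Parker}
R. A. Parker, {\it The computer calculation of modular characters (the meat-axe)}, in: Computational Group Theory (Durham, 1982), Academic Press, 1984, 267--274.

\bibitem{Ter}
P. Terwilliger, {\it Finite-dimensional irreducible $U_q(\mathfrak{sl}_2)$-modules from the equitable point of view}, Linear Algebra Appl. {\bf 439} (2013); arXiv:1303.6134.

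\end{thebibliography}

\end{document}
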